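\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Differential equations with maxima: the exact threshold of unpredictability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The peak-end rule of behavioral psychology leads to the equation $u'(t)=au(t)+b\max\{u(s):s\in[t-h,t]\}+f(t)$ with a $T$-periodic stimulus $f$. Trofimchuk, Liz and Trofimchuk proved that one particular equation of this form is chaotic. We find all triples $(a,b,h)$ for which chaos is possible. Let $V$ solve $V'(t)=aV(t)+bV(t-h)$ with $V=1$ on $[-h,0]$. Some periodic stimulus produces positive topological entropy if and only if $\inf V<-1$, and then it can be chosen as a sine-like trigonometric polynomial with $T>h$. For $a=0$ the condition reads $-bh>3/2$. At each dissipative point of this region, the period map can approximate any prescribed interval map. This gives open sets of stimuli with attractors that carry an absolutely continuous invariant measure and have arbitrarily large entropy per period. For the stimulus $\cos\omega t$ we also obtain horseshoes with any number of branches. No proof uses numerical computations.
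\end{abstract}
\end{frontmatter}

\section{Introduction}
\noindent According to the peak-end rule \cite{KWS}, people judge an episode by its most intense moment and by its final one. Trofimchuk, Liz and Trofimchuk \cite{TLT} turned this observation into the model
\begin{equation}\label{meq}
u'(t)=au(t)+b\max_{s\in[t-h,t]}u(s)+f(t),
\end{equation}
where $u$ is the experienced utility, $h>0$ is the length of the memory and $f$ is a continuous $T$-periodic stimulus. The same equation had been introduced by Magomedov in a problem of automatic control; see \cite{TLT} for its history.

Equation (\ref{meq}) is closely tied to the $3/2$-stability theory, since the difference of two solutions satisfies
\begin{equation}\label{var}
w'(t)=aw(t)+bw(t-r(t)),\qquad 0\le r(t)\le h.
\end{equation}
For $a=0$, the results of Myshkis and Yorke \cite{HL,Y} give stability of (\ref{var}) when $0<-bh<3/2$, and Myshkis' example shows that the constant is sharp. Ivanov, Liz and Trofimchuk \cite{ILT} found the sharp condition for $a<0$. Exact stability regions for such families are also obtained by Malygina's test-equation method \cite{M,SM}. Outside these regions much less is known about (\ref{meq}). Pinto and Trofimchuk \cite{PT} introduced a variational equation for it and found an example with several periodic solutions.

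The closest work to ours is \cite{TLT}. Its authors assume that $f$ is sine-like, that $h<T$, and that the equation is dissipative:
\begin{equation}\label{ga}
a+b<0,\ ah\le1,\qquad\mbox{or}\qquad bh<-e^{ah-1},\ ah\ge1.
\end{equation}
They reduce (\ref{meq}) to a return map $\mathcal R$ of an interval. For $a=0.32$, $b=-1$, $h=3\pi/2$ and $f=1-\sin t$, they show that $\mathcal R$ has entropy at least $\log((1+\sqrt5)/2)$ \cite[Theorems 28, 29]{TLT}. The proof rests on numerical evaluations of elementary functions. It leaves open which parameters admit chaos, and whether the chaos can be seen on a set of initial values of positive measure.

Here we answer the first question for all $a,b\in\R$ and $h>0$. Let $V$ be the solution of
\begin{equation}\label{V}
V'(t)=aV(t)+bV(t-h),\qquad V=1\ \mbox{on}\ [-h,0].
\end{equation}
Our main result, Theorem \ref{main}, says that {\it equation (\ref{meq}) is chaotic for some periodic stimulus if and only if $\inf V<-1$, and in that case it is chaotic for a sine-like trigonometric polynomial with $T>h$.} In the range (\ref{ga}) this gives a dichotomy. If $V\ge-1$, then for every stimulus a single periodic solution attracts all solutions (Theorem \ref{stab}). If $\inf V<-1$, then suitable sine-like stimuli reproduce any interval map with any accuracy (Theorem \ref{univ}), and there are robust chaotic attractors with an absolutely continuous invariant measure (Corollary \ref{acip}). For purely sinusoidal stimuli we show that the entropy of $\mathcal R$ is unbounded on the range (\ref{ga}) (Theorem \ref{sinus}).

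The expansion in Theorem \ref{univ} comes from Myshkis' example. The difficulty is to repeat his cycle many times while $f$ keeps decreasing, and we do this along a staircase of rapidly shrinking oscillations. The folding comes from pairs of local maxima of equal height. The resulting stimuli depend on $(a,b,h)$ and decrease on an interval longer than $h$, and the attractors are local. We do not determine the exact region of chaos for the single shape $\cos\omega t$.

Section 2 excludes chaos when $V\ge-1$ and studies the dependence of solutions on their data. Section 3 produces chaos when $\inf V<-1$. The staircase is built in the Appendix.

\section{Associated linear equations}

\subsection{Some properties of the solutions to (\ref{meq}) and (\ref{V})}
Until Subsection \ref{last}, we rescale time so that $h=1$. We set
$$k=-b,\qquad c=k-a,\qquad u_t(s)=u(t+s)\ \ (s\in[-1,0]),\qquad U(t)=\max u_t.$$
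Thus (\ref{meq}) becomes $u'=au-kU+f$. The period map $\Pi$ of $C=C[-1,0]$ sends $u_0$ to $u_T$.

\begin{definition}
A continuous $T$-periodic function is sine-like if $\R/T\Z$ splits into an arc where it strictly increases and an arc where it strictly decreases. It is weakly sine-like if this holds with non-strict monotonicity. Equation (\ref{meq}) is chaotic if $\Pi$ has positive topological entropy on some compact set $\Omega$ with $\Pi\Omega\subset\Omega$.
\end{definition}

Two simple facts will be used repeatedly. The first is the basis of the reduction in \cite{TLT}.

\medskip
\noindent({\bf R}) If $u(q)=U(q)$, then $u$ does not change on $[q,\infty)$ when its history on $[q-1,q]$ is replaced by another continuous function with the same value at $q$ and the same maximum.

\medskip
\noindent({\bf D}) If $u,\tilde u$ attain their maxima over an interval at $\vartheta,\tilde\vartheta$, and $w=u-\tilde u$, then $w(\tilde\vartheta)\le\max u-\max\tilde u\le w(\vartheta)$.

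\medskip
\noindent In particular, the difference of two solutions is $C^1$ and satisfies
\begin{equation}\label{incl}
w'(t)=aw(t)-kD(t),\qquad \min w_t\le D(t)\le\max w_t.
\end{equation}

Let $v$ be the fundamental solution of (\ref{V}), so that $v(0)=1$ and $v(t)=0$ for $t<0$. Then $V'=-cv$ for $t>0$. Put $\Delta(\lambda)=\lambda-a+ke^{-\lambda}$. If $k>0$ and $\rho$ is a real zero of $\Delta$, we write $\mathcal Ky(t)=\int_0^1ke^{\rho(s-1)}y(t-s)\,ds$. Differentiation shows that
\begin{equation}\label{fact}
y'=ay-ky(\cdot-1)+F\quad\Longrightarrow\quad (y-\mathcal Ky)'=\rho\,(y-\mathcal Ky)+F.
\end{equation}
The kernel of $\mathcal K$ is positive, and its integral is $1+c/\rho$ when $\rho\ne0$.

\begin{lemma}\label{cases}
If $k\le0$ or $c\le0$, then $V>0$. If $k>0$ and $c>0$, then one of the following holds.
\begin{enumerate}
\item[$(N_-)$] $k\le e^{a-1}$ and $k<1$. Here $\Delta>0$ on $[0,\infty)$, $v>0$ on $[0,\infty)$, and $V$ decreases to $0$.
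\item[$(N_+)$] $1<a<k\le e^{a-1}$. Here $\Delta$ has a zero $\rho\ge\ln k>0$, and $V$ decreases to $-\infty$.
\item[$(O)$] $k>e^{a-1}$. Here $V$ and $v$ have arbitrarily large zeros, and all their positive zeros are simple. The first positive zero $t^*$ of $v$ satisfies $t^*>1$ and $V(t^*)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k\le0$, then $V'\ge aV$ as long as $V\ge0$, so $V>0$. Let $k>0$. The convex function $\Delta$ attains its minimum $\ln k+1-a$ at $\ln k$, and $\Delta(0)=c$. Hence it has a real zero $\rho$ exactly when $k\le e^{a-1}$, which includes the case $c\le0$. Then (\ref{fact}) gives $v=e^{\rho t}+\mathcal Kv$, so $v>0$ on $[0,\infty)$. For $c\le0$ it follows that $V\ge1$.

For $c>0$ and $k\le e^{a-1}$, the function $V$ decreases, $k\ne1$, and the real zeros of $\Delta$ have the sign of $\ln k$. Moreover, $V=\mathcal KV-(c/\rho)e^{\rho t}$. If $\rho<0$, then $V>0$, and its limit is the only equilibrium $0$. If $\rho>0$, then $V$ is unbounded.

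In case $(O)$, the functions $e^{-at}V$ and $e^{-at}v$ solve $y'=-ke^{-a}y(\cdot-1)$ with $ke^{-a}>1/e$. All solutions of this equation have arbitrarily large zeros \cite{GL}. If $y(\tau)=0$ and $y\neq0$ on $[\tau-1,\tau)$, then $y'\ne0$ on $[\tau,\tau+1)$ and $y\ne0$ on $(\tau,\tau+1]$. By induction the zeros are simple. Clearly $t^*>1$. Finally, $aV(t^*)=kV(t^*-1)>kV(t^*)$, that is, $cV(t^*)<0$. \qed
\end{proof}
Note that (\ref{ga}) holds exactly when $c>0$ and $(N_+)$ fails. In case $(N_-)$ we put $t^*=\infty$.

\subsection{Existence of a globally attracting periodic solution}
Comparison with $V$ is the classical way of studying (\ref{var}), cf.\ \cite{ILT,M,SM,Y}, and we claim no novelty for stability in the interior of the region $V\ge-1$. We give a complete proof because we need both signs of $a$ and also the boundary of this region.

\begin{lemma}\label{descent}
Assume $(N_-)$ or $(O)$. Let $w\le1$ be a $C^1$ solution of (\ref{incl}) on $(-\infty,0]$. If $s<t\le0$, $w(s)\ge V(\sigma_1)$ and $w(t)\le V(\sigma_2)$, where $0\le\sigma_1<\sigma_2\le t^*$, then $t-s\ge\sigma_2-\sigma_1$.
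\end{lemma}
\begin{proof}
Fix a small $\varepsilon>0$, and let $\tilde V$ be defined as $V$ but with delay $1+\delta$. For small $\delta>0$ we have $\tilde V'<0$ on $(0,\sigma_2-\varepsilon]$, $\tilde V(\sigma_1+\varepsilon)<V(\sigma_1)$ and $\tilde V(\sigma_2-\varepsilon)>V(\sigma_2)$. We claim that
$$w(r)=\tilde V(\sigma),\quad 0<\sigma\le\sigma_2-\varepsilon\quad\Longrightarrow\quad w'(r)\ge\tilde V'(\sigma).$$
By (\ref{incl}), it suffices to check that $\max w_r\le\tilde V(\sigma-1-\delta)$. This is clear for $\sigma\le1+\delta$.

Suppose that the claim holds up to $\sigma_0\ge1+\delta$, and let $\sigma\in(\sigma_0,\sigma_0+\delta]$. The function $\tilde V^{-1}\circ w$ has derivative at most $1$ while its values lie in $(0,\sigma_0]$. So a descent of $w$ from above the level $\tilde V(\sigma-1-\delta)$ to the level $\tilde V(\sigma-\delta)$ takes time greater than $1$. This gives the required bound on $\max w_r$, and the claim follows by induction. Consequently $t-s\ge\sigma_2-\sigma_1-2\varepsilon$. \qed
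\end{proof}

\begin{lemma}\label{liou}
Let $c>0$. Assume that $k\le0$, or that $(N_-)$ holds, or that $(O)$ holds and $V(t^*)\ge-1$. Then (\ref{incl}) has no $C^1$ solution $w:(-\infty,0]\to[-1,1]$ with $|w(0)|=1$.
\end{lemma}
\begin{proof}
We may suppose that $w(0)=-1$, so that $w'(0)\le0$. If $k\le0$, then $w'(0)\ge-a+k>0$, a contradiction.

Assume $(N_-)$. Letting $\sigma_2\to\infty$ in Lemma \ref{descent}, we see that $w\le0$. Put $\gamma=\sup\{w'(t)/w(t):w(t)<0\}$. Then $0\le\gamma\le a$. Also $|w(s)|\ge e^{-\gamma(t-s)}|w(t)|$ for $s\le t$, so $D/w\ge e^{-\gamma}$ wherever $w<0$. Hence $\gamma\le a-ke^{-\gamma}$, contrary to $\Delta(\gamma)>0$.

Assume $(O)$. After multiplying $w$ by $-V(t^*)\in(0,1]$, we have $w\le1$ and $w(0)=V(t^*)$. Put $\phi(t)=V(t+t^*)$, and let $t_1$ be the least point of $[-t^*,0]$ where $w=\phi$. Lemma \ref{descent} yields $w\le\phi$ on $[-t^*,0]$ and $w=\phi$ on $[t_1,0]$.

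At $t_2=\max\{t_1,1-t^*\}$ we have $w=\phi$ and $w'\le\phi'$, whence $\max w_{t_2}\ge\phi(t_2-1)$. Since $\phi$ strictly decreases on $[t_2-1,t_2]$, this forces $w(t_2-1)=\phi(t_2-1)$. Thus $t_1\le t_2-1$, which means that $t_1=-t^*$. But then $w(-t^*)=1$ and $w'(-t^*)=V'(0+)=-c\ne0$. This is impossible at an interior maximum of a $C^1$ function. \qed
\end{proof}

\begin{thm}\label{stab}
Under the assumptions of Lemma \ref{liou}, in particular if $c>0$ and $V\ge-1$, equation (\ref{meq}) has exactly one solution bounded on $\R$. This solution is $T$-periodic and attracts all solutions. Hence (\ref{meq}) is not chaotic.
\end{thm}
\begin{proof}
If a solution $u$ is unbounded, choose $t_n\to\infty$ with $|u(t_n)|=\max_{[-1,t_n]}|u|\to\infty$. A subsequence of $u(t_n+\cdot)/|u(t_n)|$ converges locally uniformly on $(-\infty,0]$ to a solution of $w'=aw-k\max w_t$. This contradicts Lemma \ref{liou}.

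Let $u,\tilde u$ be solutions bounded on $\R$, with $|u(t_n)-\tilde u(t_n)|\to\ell=\sup|u-\tilde u|>0$. Along a subsequence, $u(t_n+\cdot)$, $\tilde u(t_n+\cdot)$ and $f(t_n+\cdot)$ converge locally uniformly. The difference of the first two limits, divided by $\ell$, again contradicts Lemma \ref{liou}. So there is at most one solution bounded on $\R$.

For any solution $u$, the sequence $u(\cdot+nT)$ is precompact, and its limit points are solutions bounded on $\R$. Therefore it converges to the unique such solution, which coincides with its own $T$-translate. \qed
\end{proof}

\subsection{Absence of chaos for $a+b\ge0$}
\begin{thm}\label{nochaos}
If $c\le0$, then (\ref{meq}) is not chaotic.
\end{thm}
\begin{proof}
Let $\Omega$ be compact and $\Pi\Omega\subset\Omega$. Passing to $\bigcap_n\Pi^n\Omega$ preserves the entropy, so we may assume that $\Pi\Omega=\Omega$. By \cite{BGKM}, a continuous surjection of a compact metric space with positive entropy has two orbits whose distance has lower limit zero and positive upper limit. We show that this cannot happen here.

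The entire solutions with $u_{nT}\in\Omega$ for all $n\in\Z$ form a compact family. Their largest value $M$ is attained by one of them, say $u^*(q)=M$. It suffices to prove that $w=u^*-u$ has a limit at $+\infty$ for every $u$ in the family. Note that $w$ is bounded and $w(q)\ge0$.

Let $k>0$. By ({\bf R}), we can replace $u^*$ on $[q-1,q]$ by $\min\{M,u+w(q)\}$. Then $m(t)=\max_{[q-1,t]}w$ satisfies $m(q)=w(q)\ge0$, and $w'\ge aw-km\ge a(w-m)$ for $t\geq q$. On an interval where $w<m$ the function $m$ is constant, so this inequality prevents $w$ from leaving $m$. Hence $w$ is nondecreasing.

Let $k\le0$. Now replace $u^*$ on $[q-1,q]$ by $M$, so that $w\ge0$ there. We have $w'\ge aw+b\min w_t$ with $b\ge0$ and $a+b\ge0$. Therefore $m(t)=\min w_t$ is nonnegative and nondecreasing, and $w'(s)\ge a(w(s)-m(t))$ for $s\ge t$. It follows that $m(t+1)-m(t)\ge e^{-|a|}(w(t)-m(t))$. Thus $w$ tends to $m(+\infty)$. \qed
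\end{proof}

\subsection{Differentiability properties of the period map}
Fix a solution $\bar u$ with stimulus $\bar f$. Let $\Theta(t)$ be the set of points where $\bar u$ attains its maximum over $[t-1,t]$. The next lemma is Danskin's formula \cite{Dan} for the derivative of a maximum, in our setting; cf.\ the variational equations in \cite{PT,TLT}.

\begin{lemma}\label{dan}
Let $\eta_l\downarrow0$, let $\psi_l\to\psi$ uniformly, and let $u^l$ solve (\ref{meq}) for $t\ge t_0$ with the stimulus $\bar f+\eta_l\psi_l$. If $w^l=(u^l-\bar u)/\eta_l$ converges uniformly on $[t_0-1,t_0]$, then it converges locally uniformly on $[t_0-1,\infty)$ to a solution of
\begin{equation}\label{lin}
w'(t)=aw(t)-k\max_{s\in\Theta(t)}w(s)+\psi(t).
\end{equation}
For a compact interval $I$, the quotient $(\max_Iu^l-\max_I\bar u)/\eta_l$ tends to the maximum of $w$ over the maximisers of $\bar u|_I$.
\end{lemma}
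\begin{proof}
By ({\bf D}) and Gronwall's inequality, the functions $w^l$ are locally bounded and equicontinuous. The maximisers of $u^l|_I$ accumulate only at maximisers of $\bar u|_I$. So ({\bf D}) gives the last assertion along every convergent subsequence, and each limit solves (\ref{lin}). The initial value problem for (\ref{lin}) has a unique solution. \qed
\end{proof}

The following regularity result needs no transversality assumptions. It exploits the stability of differences of convex functions under taking maxima, cf.\ \cite{Har}.

\begin{lemma}\label{dc}
Let $u(t;x)$ be the solution with the constant initial value $x$. For each $t\geq0$, the function $x\mapsto u(t;x)$ is a difference of two convex functions. In particular, its derivative has locally bounded variation.
\end{lemma}
\begin{proof}
Put $u^0=x$, $H^0=0$, $u^n=x$ on $[-1,0]$, and
$$u^{n+1}(t)=x+\int_0^t(au^n-kU^n+f),\qquad H^{n+1}(t)=\int_0^tG^n,$$
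where $G^n=(|a|+2|k|)H^n+|k|U^n$. Suppose that $H^n(t)\pm u^n(s)$ are convex in $x$ for all $s\le t$. Then $H^n(t)$ and $H^n(t)+U^n(t)$ are convex. Hence so are $G^n(t)$ and $G^n(t)\pm(au^n(t)-kU^n(t))$. Integration shows that $H^{n+1}(t)\pm u^{n+1}(s)$ are convex for $s\le t$. These Picard iterations converge, and in the limit $u=(H+u)-H$. \qed
\end{proof}

\section{Two mechanisms of chaos}

\subsection{Realisation of interval maps}
Assume $(O)$. Consider integers $N\ge0$ and $n\ge1$, a non-integer $L>1$, a number $0<\nu<\operatorname{dist}(L,\Z)$, and times satisfying
\begin{equation}\label{times}
\begin{gathered}
r_0=0,\qquad r_{N+1}=\tau,\qquad r_{j+1}-r_j>t^*+2\quad(0\le j\le N),\\
r_j<p_j<q_j<r_j+1/4\quad(1\le j\le N).
\end{gathered}
\end{equation}
Put $s_i=\tau+iL$, $S=s_n$ and $T=S+4$. In the Appendix we prove the following result.

\begin{lemma}\label{base}
There are a Lipschitz $T$-periodic stimulus $\bar f$ and a corresponding $T$-periodic solution $\bar u$ with these properties.
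\begin{enumerate}
\item[(a)] $\bar f$ is nondecreasing on $[S,S+2]$ and nonincreasing on $[S+2,S+T]$. Moreover, $\bar f'\le-1$ a.e.\ on each $(p_j,q_j)$, and $\bar f'$ is a positive constant on $(S+1,S+2)$.
\item[(b)] $\bar u'>0$ on $(S,T)$, and $p_j,q_j$ are points of strict local maximum with $\bar u(p_j)=\bar u(q_j)$.
\item[(c)] For all but finitely many $t\in[0,T]$,
$$\Theta(t)=\begin{cases}
\{0\},&0<t<1,\\
\{p_j,q_j\},&r_j<t-1<p_j,\quad 1\le j\le N,\\
\{q_j\},&p_j<t-1<q_j,\quad 1\le j\le N,\\
\{s_i\},&s_i+\nu<t<s_i+1,\quad 0\le i<n,\\
\{t-1\},&\mbox{for the other } t\in(1,S),\\
\{t-1\}\mbox{ or }\{t\},&S<t<S+\nu,\\
\{t\},&S+\nu<t<T.
\end{cases}$$
\end{enumerate}
\end{lemma}

\begin{thm}\label{univ}
Assume $(O)$ and $\inf V<-1$. Let $0=x_0<\dots<x_{N+1}=1$, let $g:[0,1]\to\R$ be continuous and affine with slope $\lambda_i$ on $[x_i,x_{i+1}]$, and suppose that $\lambda_i\neq\lambda_{i-1}$. For each $\varepsilon>0$ there are $T>1$ and a set $\mathcal F$ of continuous $T$-periodic stimuli, open in the uniform norm and containing sine-like trigonometric polynomials, such that the following holds for every $f\in\mathcal F$.
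\begin{enumerate}
\item[1)] There are an injective affine map $\Xi:\R\to C$, an open set $\mathcal O\supset\Xi([0,1])$ and a function $P$ such that $\Pi(\mathcal O)\subset\Xi(\R)$ and $\Pi\circ\Xi=\Xi\circ P$ on $[0,1]$.
\item[2)] $P$ is Lipschitz, $P'$ has bounded variation, and $|P-g|<\varepsilon$.
\item[3)] There are points $0=\tilde x_0<\dots<\tilde x_{N+1}=1$ with $|\tilde x_i-x_i|<\varepsilon$ such that $|P'-\lambda_i|<\varepsilon$ a.e.\ on $[\tilde x_i,\tilde x_{i+1}]$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $V$ decreases on $[0,t^*]$ and $t^*>1$, there is a non-integer $L>1$ with $V(L)<-1$. Put $\alpha_j=\lambda_j-\lambda_{j-1}$.

{\it Step 1: positions of the folds.} By Lemma \ref{cases}, we can choose numbers $\sigma_1>\dots>\sigma_N>t^*+2$, at mutual distances greater than $t^*+2$, with $\alpha_jv(\sigma_j)<0$. Take a zero $\tau_0$ of $V$ so large that $\tau_0>t^*+3+\max\{0,\sigma_1,\dots,\sigma_N\}$, and set $r_j=\tau_0-1-\sigma_j$. After moving the $\sigma_j$ slightly, we also have $V'(r_j)\ne0$.

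Let $q_j=r_j+\delta$. Define $\theta(t)=q_j$ if $t-1\in(r_j,q_j)$, and $\theta(t)=\max\{t-1,0\}$ otherwise. Let $W$ solve
\begin{equation}\label{W}
W'(t)=aW(t)-kW(\theta(t)),\qquad W(0)=1,
\end{equation}
and let $G(t,s)$ be the Cauchy function of this equation. It is continuous for $t$ near $\tau_0$ and $s\in[r_j+1,q_j+1]$. Because $\theta$ is modified only on a set of measure $N\delta$, we have $W-V=O(\delta)$ and $G(t,s)-v(t-s)=O(\delta)$ on bounded sets. Also $W'-V'=O(\delta)$ near $\tau_0$ and on $[r_j,q_j]$. So we can fix $\delta<1/4$ such that $W$ has a simple zero $\tau_1$ close to $\tau_0$ and
$$d_j:=W(r_j)-W(q_j)\ne0,\qquad \alpha_jG_j<0,\quad\mbox{where }G_j:=G(\tau_1,r_j+1).$$

{\it Step 2: slopes.} For large even $n$ put $\Lambda=e^{-4c}V(L)^n$, so that $\Lambda\to+\infty$ as $n\to\infty$. Define $p_j$ and $\tau\to\tau_1$ by
$$p_j-r_j=\frac{|\alpha_j|}{k\Lambda|G_jd_j|},\qquad \Lambda W(\tau)=\lambda_0+\sum_{d_j<0}\alpha_j.$$
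Then (\ref{times}) holds. For $E\subset\{1,\dots,N\}$, let $\theta_E(t)$ be the selection from the sets in Lemma \ref{base}(c) that chooses $p_j$ from $\{p_j,q_j\}$ exactly when $j\in E$. Let $W_E$ solve (\ref{W}) with $\theta_E$ in place of $\theta$. On $[0,\tau]$ it does not depend on $\nu$, and the variation of constants formula gives
$$W_E(\tau)=W(\tau)-k\sum_{j\in E}\bigl(W_E(p_j)-W_E(q_j)\bigr)\int_{r_j+1}^{p_j+1}G(\tau,s)\,ds.$$
As $n\to\infty$ we have $W_E\to W$, and hence
$$W_E(p_j)-W_E(q_j)\to d_j,\qquad \Lambda W_E(\tau)\to\lambda_0+\sum_{d_j<0}\alpha_j+\sum_{j\in E}\alpha_j\operatorname{sgn}d_j.$$
For $E_i=\{j\le i:d_j>0\}\cup\{j>i:d_j<0\}$, the last limit equals $\lambda_i$. Fix $n$ such that $|\Lambda W_{E_i}(\tau)-\lambda_i|<\varepsilon/3$ for all $i$, and
\begin{equation}\label{sign}
d_j\bigl(W_E(p_j)-W_E(q_j)\bigr)>0\quad\mbox{for all }j,E.
\end{equation}

Now let $\nu\to0$. In the limit, $\theta_E(t)=\max\{t-1,s_i\}$ on $(s_i,s_{i+1})$ and $\theta_E(t)=t$ on $(S,T)$. So each of the $n$ intervals $[s_i,s_{i+1}]$ multiplies $W_E$ by $V(L)$, and $[S,T]$ multiplies it by $e^{-4c}$. Thus $W_E(T)\to\Lambda W_E(\tau)$. Fix $\nu$ such that
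\begin{equation}\label{slope}
|W_{E_i}(T)-\lambda_i|<\varepsilon/2,\qquad 0\le i\le N,
\end{equation}
and take $\bar u,\bar f$ from Lemma \ref{base}. We use $t=-1$ as the initial moment; a translation of the stimulus moves it to $0$. Since $\Theta(t)=\{t\}$ on $[-1,0]$, we extend $W_E$ there by $e^{-ct}$. Note that $W_E(T-1)=e^cW_E(T)$.

{\it Step 3: break points.} Take nonzero smooth functions $B_j\ge0$, with $B_0$ supported in $(S+1,S+2)$ and $B_j$ supported in $(p_j,q_j)$ for $j\geq1$. Extend $\psi=\sum_{j=0}^N\gamma_jB_j$ periodically. Let $w(t;x)$ solve (\ref{lin}) with $w(-1;x)=e^cx$, and put $m_j(x)=w(p_j;x)-w(q_j;x)$.

The function $m_j$ depends only on $\gamma_1,\dots,\gamma_j$, and it is affine and nonconstant in $\gamma_j$. Choose these numbers successively so that $m_j(x_j)=0$. On an $x$-interval where $m_1,\dots,m_{j-1}$ keep their signs, (\ref{lin}) is linear up to time $r_j+1$. So $\partial_xw=W_E$ there, where $E$ lists the positive signs. By (\ref{sign}) and induction, $m_j$ is strictly monotone and has the sign of $d_j(x-x_j)$.

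Consequently $g_1(x)=e^{-c}w(T-1;x)$ is affine on $[x_i,x_{i+1}]$ with slope $W_{E_i}(T)$. Choose $\gamma_0$ so that $g_1(0)=g(0)$. Then $|g_1-g|<\varepsilon/2$ by (\ref{slope}).

{\it Step 4: the nonlinear equation.} Let $f=\bar f+\eta\tilde\psi$, where $\eta>0$ is small and $\tilde\psi$ is a continuous $T$-periodic function close to $\psi$. Let $\Xi(x)$ be the segment over $[-2,-1]$ of the solution of
\begin{equation}\label{ode}
u'=-cu+f
\end{equation}
with $u(-1)=\bar u(-1)+\eta e^cx$. We know that $\bar u'>0$ on $[T-3,T-1]$. Hence there is a fixed ball $\mathcal O$ around $\bar u_{-1}$ such that, for small $\eta$, all solutions starting in $\mathcal O$ increase on that interval. They therefore satisfy (\ref{ode}) on $[T-2,T-1]$. Moreover, $\Xi([0,1])$ lies in $\mathcal O$ and consists of increasing functions. This proves 1). The regularity in 2) follows from ({\bf R}) and Lemma \ref{dc}.

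For the remaining assertions we argue along arbitrary sequences $\eta\to0$, $\tilde\psi\to\psi$. Let $u(\cdot;x)$ be the solution starting from $\Xi(x)$. Let $M_j(x)$ be the difference between its maxima over small fixed closed neighbourhoods of $p_j$ and of $q_j$. Lemma \ref{dan} shows that $P\to g_1$ and $M_j/\eta\to m_j$ uniformly on $[0,1]$.

For points $x<y$, which may vary along the sequence, put
$$Z=\frac{u(\cdot;y)-u(\cdot;x)}{\eta(y-x)}.$$
These functions solve (\ref{incl}) with $Z(-1)=e^c$, so they are uniformly Lipschitz. Suppose that $M_i(x),M_i(y)\ge0$ for $i\in E$ and $M_i(x),M_i(y)\le0$ for $i\notin E$. Then, for almost every $t$, both solutions have maximisers over $[t-1,t]$ that converge to $\theta_E(t)$. By ({\bf D}), $Z\to W_E$ uniformly on $[-1,T-1]$. If the sign conditions hold only for $i<j$, the same argument works up to time $r_j+1$, and ({\bf D}) gives
$$\frac{M_j(y)-M_j(x)}{\eta(y-x)}\to W_E(p_j)-W_E(q_j).$$

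By (\ref{sign}) and induction on $j$, each $M_j$ is eventually strictly monotone on $[0,1]$, in the direction of $d_j$. Its only zero $\tilde x_j$ tends to $x_j$. Hence the difference quotients of $P$ on $[\tilde x_i,\tilde x_{i+1}]$ converge uniformly to $W_{E_i}(T)$. In view of (\ref{slope}), assertions 2) and 3) hold whenever $\eta$ and $\|\tilde\psi-\psi\|$ are small enough.

Fix such an $\eta$, and let $\mathcal F$ be a small ball around $\bar f+\eta\psi$. By Lemma \ref{base}(a), its centre is weakly sine-like if $\eta$ is small. Thus $\mathcal F$ contains a smooth function with exactly two critical points per period, both nondegenerate. Every trigonometric polynomial sufficiently $C^2$-close to that function is sine-like and belongs to $\mathcal F$. \qed
\end{proof}

We next use the Lasota--Yorke theorem in the form given in \cite{HK,Ry}. Suppose that a Lipschitz selfmap $P$ of a compact interval has finitely many laps (maximal intervals of monotonicity), that $P'$ has bounded variation, and that $\operatorname{ess\,inf}|P'|>1$. Then $P$ has a finite nonzero number of ergodic absolutely continuous invariant probability measures. Their densities have bounded variation, and almost every point is generic for one of them.

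\begin{corollary}\label{acip}
Assume $(O)$ and $\inf V<-1$, and let $N\ge2$. There are $T>1$ and an open set of $T$-periodic stimuli, containing sine-like trigonometric polynomials, for which $\Pi$ maps an open neighbourhood of a line segment $\Sigma\subset C$ into $\Sigma$. The map $\Pi|_\Sigma$ has the following properties.
\begin{enumerate}
\item[1)] Its slope exceeds $N$ in absolute value almost everywhere.
\item[2)] On an invariant Cantor set it is conjugate to the full shift on $N$ symbols. Hence its entropy is at least $\log N$.
\item[3)] It has a unique absolutely continuous invariant probability measure, and Lebesgue almost every point of $\Sigma$ is generic for this measure.
\end{enumerate}
\end{corollary}
\begin{proof}
Take an even $M\ge N+2$, and apply Theorem \ref{univ} to $g(x)=\frac14+\frac12\operatorname{dist}(2Mx,2\Z)$, whose slopes are $\pm M$. For small $\varepsilon$ we have $P([0,1])\subset(0,1)$ and $|P'|>M-1$. Put $\Sigma=\Xi([0,1])$ and shrink $\mathcal O$ accordingly.

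The interval $J=[\frac14+\frac1{4M},\frac34-\frac1{4M}]$ contains $M-2$ laps of $P$, and it lies in the interior of the image of every lap. Together with the expansion, this proves 1) and 2).

If an interval contains at most one turning point, $P$ multiplies its length by at least $(M-1)/2\ge3/2$. So every interval has an iterate that contains a whole lap, and the next iterate contains $J$. An invariant density of bounded variation is positive on some interval. It is then positive a.e.\ on all iterates of that interval, and hence on $J$. Since distinct ergodic measures are mutually singular, 3) follows. \qed
\end{proof}

\subsection{Horseshoes for a sinusoidal stimulus}
Let $c>0$ and $f=\cos\omega t$, where $\omega=2\pi/T$. Following \cite{TLT}, we call a local maximum point $q$ of a solution qualified if $u(q)=U(q)$. At such a point $u(q)=f(q)/c$. For $q\in(0,T/2)$, let $u(\cdot;q)$ be the solution equal to $f(q)/c$ on $[q-1,q]$. The return map $\mathcal R$ sends $f(q)/c$ to the height of the next qualified maximum, whenever there is one.

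\begin{thm}\label{sinus}
Suppose that $(a_0,k_0)$ satisfies $(N_+)$, and that
$$T\ge\frac{2\pi}{k_0-a_0},\qquad (k_0/a_0)^{\lfloor T/3\rfloor}\ge3.$$
For each $N\ge2$ there is a neighbourhood of $(a_0,k_0)$ in which (\ref{meq}) with $f=\cos\omega t$ is chaotic, and $\mathcal R$ maps each of $N$ disjoint compact subintervals of some interval continuously onto that interval. In particular, $\mathcal R$ has a compact invariant set with entropy at least $\log N$.
\end{thm}
For $k_0=e^{a_0-1}$, these neighbourhoods contain open sets of parameters satisfying (\ref{ga}).

\begin{proof}
In Steps 1--3 we take $(a,k)=(a_0,k_0)$. Let $\rho\in[\ln k,a)$ be the largest zero of $\Delta$, and put $\mu=1+c/\rho>k/a$. Define acute angles $\varphi_1,\varphi_2$ by $\tan\varphi_1=\omega/\rho$ and $\tan\varphi_2=\omega/c$. Set
$$q^*=(\pi-\varphi_1)/\omega,\qquad A=\sin\varphi_1,\qquad Y(t)=A\sin\omega(t-q^*).$$
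Then $Y'=\rho Y-f'$. As long as $u(\cdot;q)$ decreases, it solves the linear equation $u'=au-ku(\cdot-1)+f$. Let $-y$ be the derivative of the solution of this linear equation with the same initial data. Then $y=0$ on $[q-1,q]$, and (\ref{fact}) gives
\begin{equation}\label{ren}
y(t)=Y(t)-Y(q)e^{\rho(t-q)}+\mathcal Ky(t),\qquad t\ge q.
\end{equation}

{\it Step 1: $u(\cdot;q^*)$ strictly decreases to $-\infty$.} For $q=q^*$ we have $y=Y+\mathcal Ky$, so $y>0$ on $(q^*,q^*+T/2]$. Suppose that $y\ge m$ on $[t-1,t]$, that $Y\ge F$ on $[t,t+1]$, and that $F+\mu m>m$. Then $y$ cannot come down to $m$ on $[t,t+1]$, and therefore $y\ge F+\mu m$ there.

We have $Y\ge A/2$ on $[q^*+T/12,q^*+5T/12]$. After $j=\lfloor T/3\rfloor$ steps with $F=A/2$, we obtain a unit interval on which
$$y\ge\frac{A(\mu^j-1)}{2(\mu-1)}>\frac A{\mu-1}.$$
Continuing with $F=-A$, we see that $y$ stays positive and tends to $+\infty$.

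{\it Step 2: nearby solutions return.} Call $q$ deep if there is $t_1>q$ such that $u=u(\cdot;q)$ satisfies $u<U$ on $(q,t_1]$ and $U(t_1)<-2/c$, and $u$ reaches $-2/c$ after $t_1$. The first time $\tau(q)$ at which it does so is the first $t>q$ with $u=U=-2/c$. At that time $u'\ge1$, and there is no qualified maximum in $(q,\tau(q)]$. Every solution $u(\cdot;q)$ strictly decreases on $[q,\min\{q+1,T/2\}]$. It follows that being deep is an open condition on $(q,a,k)$, and that $\tau$ is continuous in these variables.

We claim that all $q>q^*$ close to $q^*$ are deep, and that $\tau(q)\to\infty$ as $q\downarrow q^*$. For such $q$ we have $Y(q)>0$. If $y$ were nonnegative forever, then (\ref{ren}) and $ke^{-\rho}\le1$ would show that $\tilde y=e^{-\rho t}y$ satisfies $\tilde y(t)\le\max\tilde y_t-\gamma$ for some $\gamma>0$ and all large $t$. Then $\max\tilde y_t$ would drop by $\gamma$ in each unit of time, which is absurd. So $y$ has a first zero $t_q>q$. By Step 1 and continuous dependence, $t_q\to\infty$ and $U(t_q)\to-\infty$ as $q\downarrow q^*$.

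Suppose that $u<U$ on $[t_q,t_q+2]$. Then $U$ is nonincreasing there, so $u''\ge au'-\omega$. Since $u'(t_q)=0$, we get $u'\ge-C_0$ with $C_0=\omega e^{2a}$. Hence, on $[t_q+1,t_q+2]$, we have $U-u\le C_0$ and
$$u'=-cU-a(U-u)+f\ge-cU(t_q)-aC_0-1>0.$$
This gives $u=U$ at $t_q+2$, a contradiction. Thus $u$ meets $U$ at a level not exceeding $U(t_q)<-2/c$. From then on it follows (\ref{ode}) with $u'\ge1$ until it reaches $-2/c$. The claim is proved.

{\it Step 3: the way back to $q^*$.} Let $\xi$ solve (\ref{ode}) with $\xi(q')=f(q')/c$, where $q'\in(0,T/2)$. Then
$$e^{ct}\xi'(t)=\omega\bigl(\Phi(q')-\Phi(t)\bigr),\qquad \Phi(t)=\frac{e^{ct}\sin(\omega t-\varphi_2)}{\sqrt{c^2+\omega^2}}.$$
The function $\Phi$ increases on $[0,T/2]$, and its maximum over $(-\infty,0]$ is $\Phi(-T/2)>0$. Since $\omega\le c$,
$$\frac{\Phi(q^*)}{\Phi(-T/2)}>\frac{\sin(\varphi_1+\varphi_2)}{\sin\varphi_2}=\frac{\rho+c}{\sqrt{\rho^2+\omega^2}}>1.$$
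Choose a compact neighbourhood $J\subset(0,T/2)$ of $q^*$, of length less than $1$, on which $\Phi>\Phi(-T/2)$. For $q'\in J$ we have $\xi'>0$ on $(-\infty,q')$ and $\xi(-\infty)=-\infty$. So $\xi$ crosses $-2/c$ at a unique time $\sigma(q')<q'$, which depends continuously on $q'$. Because $q'$ is the first critical point of $\xi$, the map $\sigma$ is injective and the intervals $\sigma(J)+jT$, $j\in\Z$, are disjoint. All this persists for nearby parameters.

{\it Step 4: the horseshoe.} By Step 2, there is a compact interval $I\subset J$ of deep points such that $\tau(I)$ has length greater than $(N+2)T$. This also persists for nearby parameters. Hence there are $N$ positive integers $j$ and disjoint compact intervals $I_j\subset I$ with $\tau(I_j)=\sigma(J)+jT$. For $q\in I_j$, the next qualified maximum of $u(\cdot;q)$ is at $q'+jT$, where $q'=\sigma^{-1}(\tau(q)-jT)$. Thus $\mathcal R$ maps $f(I_j)/c$ continuously onto $f(J)/c$.

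By ({\bf R}), each sequence $(j_0,j_1,\dots)$ of these integers is realised by a solution whose $i$th qualified maximum lies in $I_{j_i}+(j_0+\dots+j_{i-1})T$. These solutions are uniformly bounded and uniformly Lipschitz. So their segments at the times $T,2T,\dots$ have a compact closure $\Omega$ with $\Pi\Omega\subset\Omega$. If two sequences first differ at the place $i$, then the values of $U$ at the time $\max J+(j_0+\dots+j_{i-1})T$ differ by at least a fixed positive amount. Therefore $\Pi|_\Omega$ has entropy at least $(\log N)/j_{\max}$, where $j_{\max}$ is the largest of the $N$ integers. \qed
\end{proof}

\subsection{The exact threshold}\label{last}
We now return to an arbitrary $h>0$.

\begin{thm}\label{main}
Let $a,b\in\R$ and $h>0$, and let $V$ be given by (\ref{V}). The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\inf_{t\ge0}V(t)<-1$.
\item[(ii)] Equation (\ref{meq}) is chaotic for some continuous periodic $f$.
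\item[(iii)] Equation (\ref{meq}) is chaotic for some sine-like trigonometric polynomial $f$ of period $T>h$.
\end{enumerate}
If (i) fails and $a+b<0$, then for every continuous periodic $f$ one periodic solution attracts all solutions. If (i) and (\ref{ga}) hold, then the conclusions of Theorem \ref{univ} and Corollary \ref{acip} are valid.
\end{thm}
\begin{proof}
Rescale to $h=1$. If (i) fails, Theorems \ref{stab} and \ref{nochaos} exclude (ii). If (i) holds, Lemma \ref{cases} leaves only the cases $(O)$ and $(N_+)$, and (\ref{ga}) selects the first of them. Then (iii) follows from Corollary \ref{acip} and Theorem \ref{sinus}, respectively. Obviously (iii) implies (ii). \qed
\end{proof}

\begin{remark}\rm
In case $(O)$, Theorem \ref{stab} uses only the inequality $V(t^*)\ge-1$. So (i) is equivalent to $V(t^*)<-1$, a condition on the first minimum of $V$. For $h=1$ and $k\ge e^a$ we have $t^*=1+e^a/k$ and $aV(t^*)=kV(t^*-1)$. Thus, if $a\ne0$ and $-bh\ge e^{ah}$, chaos is possible exactly when
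$$\frac ab\,e^{ah}<\ln\frac{b^2+ab}{a^2+b^2}.$$
For $a<0$, the opposite strict inequality is the stability condition of \cite{ILT}. For $a=0$ and $h=1$, we have $V(t^*)=1/2-k$ if $k\ge1$, and $V(t^*)\ge-k$ if $1/e<k<1$. Hence, for $a=0$, chaos is possible exactly when $-bh>3/2$. For continuous stimuli the value $3/2$ itself belongs to the side of global attraction.
\end{remark}

\section*{Appendix}
Here we prove Lemma \ref{base}. We first prescribe $z=\bar u'$ on $[0,S]$ and then read off the stimulus from the equation. The intervals
$$(r_j,q_j),\quad1\le j\le N,\qquad\mbox{and}\qquad(s_i-1+\nu,s_i),\quad0\le i\le n,$$
will be called gaps. Let $\chi$ be the indicator function of the complement of the gaps in $(0,S)$, and put
$$\mathcal Lz=z'-az+kz(\cdot-1),\qquad \mathcal Nz=z'-az+k(\chi z)(\cdot-1).$$
All functions to which these operators are applied are extended by zero to the left. We look for a Lipschitz function $z$ on $[0,S]$ such that, with $\bar u(t)=\int_0^tz$, the following conditions hold.

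\medskip
\noindent({\bf A1}) $z(0)=z(s_i)=0$ for all $i$, and $z<0$ on $(0,S)$ outside the gaps and their right endpoints.

\smallskip
\noindent({\bf A2}) On the closure of each gap, $\bar u$ attains its maximum exactly at the two endpoints and, for the gap $(r_j,q_j)$, also at $p_j$.

\smallskip
\noindent({\bf A3}) $\mathcal Nz\le0$ a.e.\ on $[0,S]$, and $\mathcal Nz\le-1$ a.e.\ on each $(p_j,q_j)$.

\medskip
Suppose that this is done, and provisionally set $\bar u=0$ on $[-1,0]$. Since the gaps are shorter than $1$, we have $\bar U'(t)=(\chi z)(t-1)$ a.e.\ on $[0,S]$. Hence $\bar f:=z-a\bar u+k\bar U$ satisfies $\bar f(0)=0$ and $\bar f'=\mathcal Nz\le0$. Also, the maximisers of $\bar u$ over $[t-1,t]$, $1<t<S$, are those listed in (c).

\medskip
\noindent{\it Step 1: the interval $[0,\tau]$.} We begin with an auxiliary function $z_0$. Let $e^{-at}z_0(t)$ equal $-t$ on $[0,1]$, and $-1$ on $[1,\tau-\frac12]$ outside the intervals $(r_j,r_j+\frac14)$. On these intervals take any Lipschitz interpolation compatible with ({\bf A1}) and ({\bf A2}). On $[\tau-\frac12,\tau]$, let $e^{-at}z_0(t)$ be piecewise affine with the values $-1,B,0$ at $\tau-\frac12,\tau-\frac14,\tau$. Choose $B>0$ so that the integral of $z_0$ over $(\tau-1+\nu,\tau)$ vanishes.

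Then ({\bf A1}) and ({\bf A2}) hold on $[0,\tau]$. Since $\chi z_0\le0$, we have $\mathcal Nz_0\le0$ wherever $e^{-at}z_0$ is nonincreasing. So $\mathcal Nz_0$, which is bounded, can be positive only on the intervals $[\sigma,\sigma+\frac14]$ with $\sigma\in\{r_1,\dots,r_N,\tau-\frac12\}$.

To correct this, observe that $v(t^*)=0$ implies, in the sense of distributions,
$$\mathcal L\bigl(v\,1_{[0,t^*]}\bigr)=\delta_0+k\,v(\cdot-1)\,1_{[t^*,t^*+1]}.$$
Let $\zeta\geq0$ be the convolution of $v1_{[0,t^*]}$ with a nonnegative mollifier supported in $[0,\frac18]$. Then $\mathcal L\zeta\ge0$ everywhere, and $\mathcal L\zeta>0$ on $(t^*+\frac18,t^*+1)$. The translate $\zeta_\sigma=\zeta(\cdot-\sigma+t^*+\frac58)$ is supported in $[\sigma-t^*-\frac58,\sigma-\frac12]$. By (\ref{times}), this interval lies in $(0,\tau)$ and misses all gaps. Thus $\mathcal N\zeta_\sigma=\mathcal L\zeta_\sigma$ is nonnegative, and it is positive on $[\sigma,\sigma+\frac14]$. For large $A$, the function $z=z_0-A\sum_\sigma\zeta_\sigma$ satisfies ({\bf A1})--({\bf A3}) on $[0,\tau]$.

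\medskip
\noindent{\it Step 2: one step of the staircase.} Put $m=\lfloor L\rfloor$, so that $L-1+\nu<m<L-\nu$. Let $e^{-at}\varphi(t)$ be the piecewise affine function with the nodes
$$(0,0),\quad(\nu/3,-1),\quad(m+\nu/3,-1),\quad(m+2\nu/3,B),\quad(L,0).$$
Here $B>0$ is chosen so that the integral of $\varphi$ over $(L-1+\nu,L)$ vanishes. Then $\mathcal L\varphi\le0$ on $[0,L]$ outside $m+J_m$, where $J_m=[\nu/3,2\nu/3]$.

Choose compact intervals $J_m\subset J_{m-1}\subset\dots\subset J_0\subset(0,\nu)$, each in the interior of the next. For $i=m-1,\dots,0$ in turn, subtract from $\varphi$ a large multiple of a smooth nonnegative function that is supported in $i+J_i$ and positive on $i+J_{i+1}$. Through the delayed term, this restores the inequality $\mathcal L\varphi\le0$ on $i+1+J_{i+1}$. It can destroy the inequality only on $i+J_i$. None of these corrections touches $(L-1+\nu,L)$. In the end, $\varphi<0$ on $(0,L-1+\nu]$ and $\mathcal L\varphi\le0$ a.e.\ on $[\nu,L]$.

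\medskip
\noindent{\it Step 3: the interval $[\tau,S]$.} For $i=0,\dots,n-1$, put $z(t)=\kappa_i\varphi(t-s_i)$ on $[s_i,s_{i+1}]$, where $\kappa_i>0$. Then $z$ is Lipschitz and satisfies ({\bf A1}) and ({\bf A2}).

For $t\in(s_i+\nu,s_i+1)$, the point $t-1$ lies in a gap. Hence $\mathcal Nz=\kappa_i(\mathcal L\varphi)(\cdot-s_i)\le0$ on the whole of $[s_i+\nu,s_{i+1}]$. On $[s_i,s_i+\nu]$ we have
$$\mathcal Nz(t)=\kappa_i(\varphi'-a\varphi)(t-s_i)+kz(t-1).$$
The last term is bounded above by a negative constant that does not depend on $\kappa_i$. Choosing $\kappa_0,\kappa_1,\dots$ successively small enough, we obtain ({\bf A3}).

\medskip
\noindent{\it Step 4: closing the orbit.} Put $\bar f=\bar f(S)\le0$ on $[S,S+1]$, and continue $\bar u$ as a solution of (\ref{meq}). Then $z'=az-k\bar U'$ and $z(S)=0$. Just after $S$, the function $\bar U(t)=\bar u(t-1)$ strictly decreases, so $z$ becomes positive. While $z>0$ we have $\bar U'\le z$, and hence $z'\ge-cz$. Therefore $z>0$ on $(S,S+1]$. It follows that $\bar u(S+1)=\bar U(S+1)$ and $\bar u(S+1)<\bar f(S)/c\le0$.

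On $[S+1,T]$, let $\bar f$ be piecewise affine with the values $\bar f(S),H,0$ at $S+1,S+2,T$. Continue $\bar u$ as a solution of $u'=-cu+\bar f$. The value $\bar u(T)$ is an increasing affine function of $H$, and it is negative for $H=0$. Choose $H>0$ so that $\bar u(T)=0$; then $z(T)=0$ as well.

Since $(e^{ct}z)'=e^{ct}\bar f'$, the function $e^{ct}z$ increases on $[S+1,S+2]$ and strictly decreases on $[S+2,T]$. Thus $z>0$ on $(S,T)$, and $\bar u$ solves (\ref{meq}) on $[0,T]$. By ({\bf R}), the periodic extension of $\bar u$ solves (\ref{meq}) with the periodic extension of $\bar f$. Properties (a) and (b) now hold, and $\Theta(t)=\{0\}$ for $0<t<1$.

Finally, for $t\in(S,S+\nu)$ the only candidates for the maximum are the decreasing value $\bar u(t-1)$ and the increasing value $\bar u(t)$. They coincide at most once. For $t\in(S+\nu,T)$ the only maximiser is $t$. This proves (c) and completes the proof of Lemma \ref{base}. \qed

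\end{document}
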